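\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corI}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[The theorem of Northcott and Rees]{The theorem of Northcott and Rees over a finite residue field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a $d$-dimensional Noetherian local ring whose residue field has $q$ elements. We determine, in every dimension, how many generators a reduction of an ideal can require. If $R$ is Cohen--Macaulay, $I$ is $\m$-primary and $s=e_1(I)-e_0(I)+\lambda(R/I)$, then $I$ has a reduction generated by $d+\lceil \log_q \frac{s+1}{q-1}\rceil$ elements. In particular the theorem of Northcott and Rees holds for $I$ once $q\geq s+2$, a threshold that is sharp for all $q$ and $d$. It follows that the Huneke--Ooishi theorem holds over every residue field. For arbitrary ideals in arbitrary Noetherian local rings we find the exact bound in terms of the analytic spread and the degree of the reduced fiber cone. In a fixed formally equidimensional ring, the number of generators needed for ideals of multiplicity at most $e$ is $(1-\frac1d)\log_q e+O(1)$.
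\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring of dimension $d\geq 1$ with residue field $k$. An ideal $J\subseteq I$ is a \emph{reduction} of $I$ if $JI^n=I^{n+1}$ for large $n$. We write $\rho(I)$ for the least number of generators of a reduction of $I$. When $k$ is infinite, $\rho(I)$ is the analytic spread of $I$, by the theorem of Northcott and Rees \cite{NR}; thus $\rho(I)=d$ for every $\m$-primary ideal. When $k$ is finite this can fail \cite{HRR}. Fouli and Olberding \cite{FO} computed the largest value of $\rho$ on a one-dimensional ring, and showed that $\rho$ is unbounded on every ring of dimension at least two with finite residue field. So in higher dimension any substitute for the theorem of Northcott and Rees has to involve invariants of the ideal.

In this article we find such substitutes. Our main result concerns an $\m$-primary ideal $I$ of a Cohen--Macaulay ring. Let $e_0(I)$ and $e_1(I)$ be its first two Hilbert coefficients, and set
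\[
s(I)=e_1(I)-e_0(I)+\lambda(R/I).
\]
Northcott \cite{No} proved that $s(I)\geq 0$. This number is known to bound reduction numbers, by work of Rossi \cite{Ro} in dimension at most two and of Kumashiro \cite{Ku} in equal characteristic zero. We show that it also bounds the number of generators of a reduction.

\begin{thmA}
Let $R$ be a Cohen--Macaulay local ring of dimension $d\geq1$ whose residue field has $q$ elements. Every $\m$-primary ideal $I$ satisfies
\[
\rho(I)\ \leq\ d+\Big\lceil \log_q \frac{s(I)+1}{q-1}\Big\rceil .
\]
In particular, $I$ has a $d$-generated reduction if $q\geq s(I)+2$.
\end{thmA}

For all $q$ and $d$ there is an ideal with $q=s(I)+1$ and no $d$-generated reduction. For $q\geq 3$, every possible value of the right-hand side is attained with equality. We do not find the optimal bound for every value of $s(I)$, but ours exceeds it by at most one if $q\geq3$ and by at most two if $q=2$ (Example~\ref{sharp A}). The case $s(I)=0$ removes the hypothesis on the residue field from theorems of Huneke \cite{Hu}, Ooishi \cite{Oo} and Sally \cite{Sa}.

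\begin{corI}
Let $R$ be a Cohen--Macaulay local ring of positive dimension with any residue field. An $\m$-primary ideal $I$ has $s(I)=0$ if and only if $I^2=QI$ for some parameter ideal $Q\subseteq I$. If $R$ has minimal multiplicity, then $\m^2=Q\m$ for some parameter ideal $Q$.
\end{corI}

The corollary also applies to the integrally closed $\m$-primary ideals of a two-dimensional regular local ring. Hence the question of Heinzer and Shannon \cite[Question 5.6]{HeS}, whether these ideals have two-generated reductions, has a positive answer. A negative answer is asserted in \cite[Example 4.8]{FO}; in Example~\ref{correction} we exhibit a two-generated reduction of the ideal given there.

For arbitrary ideals in arbitrary rings we use the fiber cone $F(I)=\bigoplus_n I^n/\m I^n$. Let $X(I)=(\Spec F(I))_{red}$, and let $\deg X(I)$ be the sum of the degrees of its irreducible components. Here the answer is exact.

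\begin{thmB}
Let $\ell$ and $e$ be positive integers. Consider all ideals $I$ of analytic spread $\ell$ with $\deg X(I)\leq e$, in Noetherian local rings whose residue field has $q$ elements. The largest value of $\rho(I)$ among them is
\[
\big\lfloor \log_q\big(1+e(q^\ell-1)\big)\big\rfloor .
\]
\end{thmB}

For $\ell=1$ this is the formula of \cite[Theorem A]{FO}, with $e$ in place of the number of maximal ideals of the normalization. Our last theorem gives the rate of growth of $\rho$ on a fixed ring, and so accounts for the difference between dimension one and higher dimensions found in \cite{FO}.

\begin{thmC}
Let $R$ be a formally equidimensional Noetherian local ring of dimension $d\geq 1$ whose residue field has $q$ elements. As $e\to\infty$,
\[
\max\{\rho(I): I \text{ is $\m$-primary and } e_0(I)\leq e\}=\Big(1-\frac1d\Big)\log_q e+O(1).
\]
\end{thmC}

Earlier positive results require $q$ to be large compared with a degree. Rodak, R\'o\.zycki and Spodzieja \cite{RRS} show that an $\m$-primary ideal with $m$ generators has a $d$-generated reduction if $q\geq (m-d)\deg X(I)+d$. Likewise, a variety has a linear Noether normalization if $q$ exceeds its degree; see \cite[Lemma 4.8]{GVJZ} and also \cite{BE}. Such conditions are far more restrictive than the one in Theorem~A, since $\deg X(I)$ is unbounded even when $s(I)=0$. The geometric form of Theorem~A, Theorem~\ref{geometric}, replaces the degree by the degree minus the codimension.

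The difficulty is that every hyperplane defined over $k$ may contain a component of $X(I)$, so the dimension cannot be lowered one linear form at a time. We instead define the linear forms successively on the subspaces spanned by the components. This flag is refined whenever a hyperplane breaks a component into pieces, and a weight function controls the components that survive. For a finite set of rational points the problem is the critical problem of Crapo and Rota \cite{CR}, and our procedure reduces to the greedy argument behind Oxley's bound in terms of cocircuits \cite{Ox}.

\medskip

\emph{Notation.} Unless stated otherwise, $k$ is a field with $q$ elements and $\kb$ is its algebraic closure. Ideals are proper, and $\lambda$ denotes length. The Hilbert coefficients are defined by $\lambda(R/I^{n+1})=\sum_{i=0}^d(-1)^ie_i(I)\binom{n+d-i}{d-i}$ for $n\gg0$.

\section{Preliminaries}

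The aim of this section is Proposition~\ref{extension}, a criterion for extending a linear map so that its kernel avoids a given algebraic set.

Let $W$ be a finite-dimensional $k$-vector space, regarded as an affine space. A \emph{cone} is a reduced closed subscheme of $W$, possibly empty, defined by a homogeneous ideal. We identify a cone with its set of $\kb$-points. Cones, subspaces, linear maps and irreducible components are taken over $k$ unless we say otherwise; components over $\kb$ are called \emph{geometric}. The degree of an irreducible cone is the multiplicity of its coordinate ring. The degree of any cone is the sum of the degrees of its components. By B\'ezout's theorem, $\deg(Y\cap L)\leq\deg Y$ for every cone $Y$ and subspace $L$.

We write $\langle Y\rangle$ for the smallest subspace containing $Y$, and we set
\[
\rk Y=\dim\langle Y\rangle,\qquad \rk(Y/L)=\dim\,\langle L,Y\rangle/L,\qquad \delta(Y/L)=\deg Y-\rk(Y/L).
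\]
Since $k$ is perfect, these numbers do not change on passing to $\kb$. For a nonempty cone $Y$, let $\rho(Y)$ be the least $n$ for which some linear map $\phi:W\to k^n$ has $Y\cap\ker\phi=\{0\}$.

If $I$ is an ideal of a Noetherian local ring with residue field $k$, then $X(I)$ is a cone in the dual space of $I/\m I$. Its dimension is the analytic spread of $I$.

\begin{lemma}\label{translate}
For every such ideal, $\rho(I)=\rho(X(I))$.
\end{lemma}

\begin{proof}
Elements $x_1,\dots,x_n$ of $I$ define linear forms on $X(I)$. These have no common zero other than the origin if and only if $I^{j+1}=(x_1,\dots,x_n)I^j+\m I^{j+1}$ for large $j$. Now apply Nakayama's lemma.
\end{proof}

A cone of pure dimension $\ell\geq1$ is \emph{connected in codimension one} if any two components are joined by a sequence of components in which consecutive terms meet in dimension $\ell-1$. For $\ell=1$ this always holds. We use Grothendieck's connectedness theorem \cite[Section 3.1]{FOV} in the following form, valid over any field: if $B$ is an irreducible cone of dimension at least two and $H$ is a hyperplane not containing $B$, then $B\cap H$ is connected in codimension one. The theorem applies because the completion of a standard graded domain at its vertex is a domain.

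We say that a cone $B$ is \emph{anchored} at a cone $T$ if either $B$ is empty, or $B$ has pure dimension $\ell\geq1$ and its components can be listed as $B_1,\dots,B_r$ so that there are irreducible cones $D_i$ of dimension $\ell-1$ with
\begin{equation}\label{anchor}
D_i\subseteq B_i\cap(T\cup B_1\cup\dots\cup B_{i-1})\qquad(1\leq i\leq r).
\end{equation}
If $X$ is connected in codimension one and $Y$ is a nonempty union of components of $X$, then the union of the other components is anchored at $Y$.

\begin{lemma}\label{span}
Over $\kb$, let $B$ be an irreducible cone of dimension $\ell\geq1$, let $L$ be a subspace, and let $Z\subseteq B\cap L$ be a nonempty cone of pure dimension $\ell-1$. Then
\[
\rk(B/L)\leq\max\{0,\ \deg B-\deg Z+1\}.
\]
\end{lemma}

\begin{proof}
If $\ell=1$, then $B$ is a line and $Z$ is the origin, so the claim is clear. Let $\ell\geq2$. We may assume that $B\not\subseteq L$ and, after intersecting with $\langle B\rangle$, that $B$ spans the ambient space. Let $V$ be the space of linear forms vanishing on $L$. It has dimension $\rk(B/L)>0$, and its codimension in the space of all linear forms is $\dim L\geq\ell-1$. Hence a general space $M$ of linear forms of dimension $\ell-2$ satisfies $M\cap V=0$.

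By Bertini's theorems for linear sections, which hold in every characteristic \cite{Jo}, the forms in $M$ cut out on the projective variety of $B$ an integral curve $C$ of degree $\deg B$. This curve contains $\deg Z$ distinct points of the projective set of $Z$. Also $M$ is the full space of linear forms vanishing on $C$, because a general hyperplane section of a nondegenerate variety spans the hyperplane. So $V$ embeds in the space of sections of a line bundle of degree $\deg B-\deg Z$ on the normalization of $C$. It follows that $\dim V\leq\deg B-\deg Z+1$.
\end{proof}

\begin{lemma}\label{defect}
Let $B$ be an irreducible cone of dimension $\ell\geq1$, let $L$ be a subspace, and let $D\subseteq B\cap L$ be an irreducible cone of dimension $\ell-1$.
\begin{enumerate}[$(1)$]
\item $\delta(B/L)\geq0$.
\item Let $H$ be a hyperplane not containing $B$, and let $Z$ be the union of the components of $B\cap H$ other than $D$. Then $Z$ is anchored at $D$, and $\delta(Z/L)\leq\delta(B/L)$.
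\item There is a cone $E\subseteq B$ with $B\cap L\subseteq D\cup E$ and $\deg E\leq\delta(B/L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Galois group permutes the geometric components $B'$ of $B$ transitively. So each $B'$ contains a geometric component $D'$ of $D$. Lemma~\ref{span} gives $\rk(B'/L)\leq\deg B'$, and summing over $B'$ proves (1).

If $\ell=1$, then $Z$ is empty and (2) follows from (1). Let $\ell\geq 2$, so that $B\cap H$ is connected in codimension one. If $D\subseteq H$, then $D$ is one of its components, and so $Z$ is anchored at $D$. Otherwise $D\cap H$ has dimension $\ell-2$, and we begin the list of components of $Z=B\cap H$ with one that contains a component of $D\cap H$.

Let $Z'$ be the union of the geometric components of $Z$ that lie in $B'$. They are components of $B'\cap H$, so $\deg Z'\leq\deg B'$. None of them is $D'$. Lemma~\ref{span}, applied to $Z'\cup D'$ and the subspace $\langle L,Z\rangle$, gives
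\[
\rk(B'/\langle L,Z\rangle)\leq\deg B'-\deg Z'.
\]
Every geometric component of $Z$ lies in some $B'$. Summing, we obtain $\rk(B/L)-\rk(Z/L)\leq\deg B-\deg Z$, which completes the proof of (2).

We prove (3) by induction on $\ell$. If $B\subseteq L$, take $E=B$. Otherwise choose a hyperplane $H\supseteq L$ not containing $B$, and let $Z$ be as in (2). Then $B\cap L\subseteq D\cup Z$. If $Z$ is empty, as it is when $\ell=1$, take $E$ empty. If not, list the components of $Z$ as $Z_1,\dots,Z_r$, with cones $D_i\subseteq Z_i\cap(D\cup Z_1\cup\dots\cup Z_{i-1})$ as in \eqref{anchor}. Put $L_i=\langle L,Z_1,\dots,Z_i\rangle$. By induction,
\[
Z_i\cap L_{i-1}\subseteq D_i\cup E_i,\qquad E_i\subseteq Z_i,\qquad \deg E_i\leq\delta(Z_i/L_{i-1}).
\]
Let $E=\bigcup_i E_i$. Then $\deg E\leq\delta(Z/L)\leq\delta(B/L)$. Given $x\in(B\cap L)\setminus D$, take the least $i$ with $x\in Z_i$. Then $x\notin D_i$, so $x\in E_i$.
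\end{proof}

For a cone $X$ of pure dimension $\ell\geq1$, put
\[
\Delta(X)=\deg X-\rk X+\ell-1.
\]
Thus $\Delta(X)+1$ is the degree of $X$ minus its codimension in $\langle X\rangle$.

\begin{lemma}\label{section}
Let $X$ have pure dimension $\ell\geq2$ and be connected in codimension one over $\kb$. Let $H$ be a hyperplane containing no component of $X$. Then $Z=X\cap H$ is connected in codimension one over $\kb$, and $\Delta(Z)\leq\Delta(X)$.
\end{lemma}

\begin{proof}
The hyperplane contains no geometric component of $X$, and we work over $\kb$. List the components as $X_1,\dots,X_r$ so that for $i>1$ there is an irreducible cone $D_i\subseteq X_i\cap(X_1\cup\dots\cup X_{i-1})$ of dimension $\ell-1$. Each $X_i\cap H$ is connected in codimension one, and $\dim(D_i\cap H)\geq\ell-2$. This gives the first assertion.

Let $Z_1=X_1\cap H$. For $i>1$, let $Z_i$ be the union of the components of $X_i\cap H$ other than $D_i$. Then $Z=\bigcup_iZ_i$. Put $L_i=\langle Z,X_1,\dots,X_i\rangle$. Apply Lemma~\ref{span} to $Z_1\subseteq X_1$ and, for $i>1$, to $Z_i\cup D_i\subseteq X_i$. We get
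\[
\rk(X_1/L_0)\leq\deg X_1-\deg Z_1+1,\qquad \rk(X_i/L_{i-1})\leq\deg X_i-\deg Z_i .
\]
Hence $\rk X-\rk Z\leq\deg X-\deg Z+1$, which is the second assertion.
\end{proof}

We now introduce weights relative to a subspace $L\subseteq W$. Let $C$ be an irreducible cone of dimension $j$, and let $a$ be the dimension of the closure of its image in $W/L$. Define
\[
w(C)=q^j-q^{j-a}=q^j(1-q^{-a}).
\]
Then $w(C)=0$ if $C\subseteq L$, and $q-1\leq w(C)\leq q^j-1$ otherwise. The weight does not increase if $C$ is replaced by an irreducible subcone, or if $L$ is enlarged. For any cone $G$, let $w(G)$ be the largest weight of a component, and let
\[
\mu(G)=\sum_C w(C)\deg C,
\]
where $C$ runs over the components of $G$. Both are zero if $G$ is empty. Clearly $\mu(G\cup G')\leq\mu(G)+\mu(G')$. By B\'ezout's theorem, every subspace $H$ satisfies
\begin{equation}\label{bezout}
\mu(G\cap H)\leq\sum_C w(C\cap H)\deg C\leq\mu(G).
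\end{equation}

\begin{lemma}\label{average}
Fix a linear form on $L$, and let $y$ range over its extensions to $W$. For every irreducible cone $C$, the average of $w(C\cap\ker y)$ is at most $w(C)/q$. For every cone $G$, the average of $\mu(G\cap\ker y)$ is at most $\mu(G)/q$.
\end{lemma}

\begin{proof}
By \eqref{bezout} it is enough to prove the first statement, and we may assume $C\not\subseteq L$. Let $j$ and $a$ be as above. Suppose no extension vanishes on $C$. Then every component of $C\cap\ker y$ has dimension $j-1$, and so has weight at most $q^{j-1}(1-q^{-a})=w(C)/q$.

Suppose instead that some extension $y_1$ vanishes on $C$. Write $y=y_1+z$, where $z$ ranges over the linear forms on $W/L$. Then $C\cap\ker y=C\cap\ker z$. The proportion of forms $z$ vanishing on $C$ is $q^{-\rk(C/L)}\leq q^{-a}$. For any other $z$, each component of $C\cap\ker z$ has dimension $j-1$ and has image of dimension at most $a-1$. Its weight is therefore at most $q^{j-1}-q^{j-a}$. So the average is at most
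\[
q^{j-1}-q^{j-a}+q^{-a}(q^j-q^{j-1})=q^{j-1}-q^{j-a-1}=w(C)/q.\qedhere
\]
\end{proof}

The point of the next proposition is that the anchored cone $B$ is counted with $\delta(B/L)+1$ in place of its degree.

\begin{proposition}\label{extension}
Let $L\subseteq W$ be a subspace, $B$ a cone anchored at $L$, $G$ any cone, and $n\geq0$ an integer. Suppose that, with weights relative to $L$,
\begin{equation}\label{hyp}
\big(\delta(B/L)+1\big)\,w(B)+\mu(G)<(q-1)q^n .
\end{equation}
Then every linear map $L\to k^n$ extends to a linear map $\phi:W\to k^n$ with $(B\cup G)\cap\ker\phi\subseteq L$.
\end{proposition}

\begin{proof}
Let $B_1,\dots,B_r$ and $D_1,\dots,D_r$ be as in \eqref{anchor}, with $T=L$. Put $L_i=\langle L,B_1,\dots,B_i\rangle$ and $\delta_i=\delta(B_i/L_{i-1})$. Since $D_i\subseteq L_{i-1}$, Lemma~\ref{defect}(1) gives $\delta_i\geq0$. Moreover $\sum_i\delta_i=\delta(B/L)$.

We use induction on $n$, for all $W,L,B,G$ at once. If $n=0$, then \eqref{hyp} forces every component of $B$ and of $G$ to have weight less than $q-1$. So $B\cup G\subseteq L$, and there is nothing to prove. Let $n\geq1$.

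Suppose first that $B$ is irreducible or empty. By Lemma~\ref{average}, the first coordinate of the given map has an extension $y$ whose kernel $H$ satisfies
\[
\big(\delta(B/L)+1\big)\,w(B\cap H)+\mu(G\cap H)<(q-1)q^{n-1}.
\]
If $B\subseteq H$, put $Z=B$. Otherwise let $Z$ be the cone of Lemma~\ref{defect}(2), with $D=D_1$. In either case $Z$ is anchored at $L$, and
\[
\delta(Z/L)\leq\delta(B/L),\qquad w(Z)\leq w(B\cap H),\qquad B\cap H\subseteq Z\cup L.
\]
Apply the induction hypothesis to $Z$, to $G\cap H$ and to the other $n-1$ coordinates. Together with $y$, the resulting extension is the required map.

Now let $B$ be arbitrary. By Lemma~\ref{defect}(3) there are cones $E_j\subseteq B_j$ with $B_j\cap L_{j-1}\subseteq D_j\cup E_j$ and $\deg E_j\leq\delta_j$. Set
\[
G_i=(G\cup E_{i+1}\cup\dots\cup E_r)\cap L_i .
\]
We claim that
\begin{equation}\label{cover}
(B\cup G)\cap(L_i\setminus L_{i-1})\subseteq B_i\cup G_i .
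\end{equation}
This is clear for points of $G$. Let $x\in B\cap(L_i\setminus L_{i-1})$, and take the least $j$ with $x\in B_j$. Then $j\geq i$. If $j>i$, then $x\in B_j\cap L_{j-1}$. Since $x\notin L$, the choice of $j$ gives $x\notin D_j$. Hence $x\in E_j$, which proves the claim.

Let $w_i$ and $\mu_i$ denote the weights relative to $L_{i-1}$. By \eqref{bezout} and the monotonicity of weights,
\[
(\delta_i+1)\,w_i(B_i)+\mu_i(G_i)\leq\Big(1+\sum_{j\geq i}\delta_j\Big)w(B)+\mu(G)<(q-1)q^n .
\]
So the irreducible case applies to $B_i$ and $G_i$ in the space $L_i$. It extends any map $L_{i-1}\to k^n$ to a map on $L_i$ with no zero on $(B_i\cup G_i)\setminus L_{i-1}$. Make these extensions for $i=1,\dots,r$ in turn. Finally, the case in which $B$ is empty extends the map from $L_r$ to $W$ with no zero on $G\setminus L_r$. By \eqref{cover} and the inclusion $B\subseteq L_r$, the resulting map has no zero on $(B\cup G)\setminus L$.
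\end{proof}

\section{Main results}

We first prove the geometric form of Theorem~A, and then deduce Theorem~A and its corollaries. Theorems~B and~C follow at the end of the section.

We will need Rado's theorem \cite{Ra}: given finitely many subspaces of a vector space, any $j$ of which span a space of dimension at least $j$, one can choose linearly independent vectors, one from each subspace. The way we apply it imitates the use of Hall's theorem in \cite{AL}.

\begin{theorem}\label{geometric}
Let $X$ be a cone of pure dimension $\ell\geq1$ that is connected in codimension one over $\kb$. If $c\geq0$ is an integer with $\Delta(X)<(q-1)q^c$, then $\rho(X)\leq\ell+c$.
\end{theorem}

\begin{proof}
Put $\Delta=\Delta(X)$ and $n=\ell+c$. We use induction on $\ell$. Suppose that some hyperplane $H$ contains no component of $X$. If $\ell=1$, then $\rho(X)=1$. If $\ell\geq2$, then Lemma~\ref{section} and induction give $\rho(X)\leq1+\rho(X\cap H)\leq n$. So we may assume that every linear form vanishes on some component of $X$.

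Let $Y$ be a nonempty union of components of $X$, and let $B$ be the union of the others. Then $B$ is anchored at $\langle Y\rangle$. Applying Lemma~\ref{defect}(1) to its components in order, we obtain
\begin{equation}\label{subunion}
0\leq\delta(B/\langle Y\rangle)=\Delta-\Delta(Y).
\end{equation}
It is enough to find a component $C$ of $X$ such that
\begin{equation}\label{start}
\rk C\leq n\qquad\text{and}\qquad\big(\Delta-\Delta(C)+1\big)(q^\ell-1)<(q-1)q^n .
\end{equation}
Indeed, take $Y=C$, $L=\langle C\rangle$ and $G$ empty. Since $w(B)\leq q^\ell-1$, Proposition~\ref{extension} extends an injective map $L\to k^n$ to a map whose kernel meets $X$ only at the origin.

If some component $C$ has degree one, then $C$ is a subspace. So $\rk C=\ell$ and $\Delta(C)=0$, and \eqref{start} holds because $\Delta+1\leq(q-1)q^c$. Assume from now on that every component has degree at least two.

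Let $\mathcal A$ be a set of components, possibly empty, that is maximal subject to $\dim\langle\mathcal A\rangle\leq|\mathcal A|$. By maximality, any $j$ components outside $\mathcal A$ span a space of dimension at least $j$ modulo $\langle\mathcal A\rangle$. Rado's theorem gives vectors $v_C\in\langle C\rangle$, for $C\notin\mathcal A$, that are defined over $k$ and independent modulo $\langle\mathcal A\rangle$. Any linear form on $\langle\mathcal A\rangle$ thus has an extension taking the value $1$ at every $v_C$. This extension vanishes on some component of $X$, which must belong to $\mathcal A$. Therefore $\mathcal A$ is nonempty, and every linear form vanishes on a member of $\mathcal A$. Counting linear forms, we get $\sum_{C\in\mathcal A}q^{-\rk C}\geq1$. So some $C\in\mathcal A$ has $q^{\rk C}\leq|\mathcal A|$.

Let $Y$ be the union of the members of $\mathcal A$. By \eqref{subunion},
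\[
2|\mathcal A|\leq\deg Y\leq\rk Y+\Delta\leq|\mathcal A|+\Delta .
\]
Hence $q^{\rk C}\leq\Delta<q^{c+1}$, and so $\rk C\leq n$. Put $t=\rk C-\ell\geq0$. Then $tq^\ell\leq q^{t+\ell}\leq\Delta$, and $\Delta(C)\geq1-t$ because $\deg C\geq2$. It follows that
\[
\big(\Delta-\Delta(C)+1\big)(q^\ell-1)\leq(\Delta+t)(q^\ell-1)\leq\Delta q^\ell<(q-1)q^n .
\]
This proves \eqref{start}.
\end{proof}

\begin{corollary}\label{noether}
Let $Y\subseteq\mathbb P^N_k$ be reduced, nondegenerate, equidimensional and connected in codimension one over $\kb$. If $q>\deg Y-\codim Y$, then some linear projection defined over $k$ is a finite morphism $Y\to\mathbb P^{\dim Y}_k$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{geometric} to the cone over $Y$, with $c=0$.
\end{proof}

To pass to local rings we recall three standard facts about an $\m$-primary ideal $I$ in a Noetherian local ring of dimension $d\geq1$.
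\begin{enumerate}[(a)]
\item If $R$ is formally equidimensional, for instance Cohen--Macaulay, then $\gr_I(R)$ is equidimensional \cite[Proposition 5.4.8]{HS}. Thus $X(I)$ has pure dimension $d$.
\item Passing to the strict henselization of $R$ preserves Hilbert functions and the Cohen--Macaulay property, and replaces $F(I)$ by $F(I)\otimes_k\kb$.
\item If the residue field is infinite, a general element $x\in I$ is superficial, and $I^n\cap(x)=xI^{n-1}$ for $n\gg0$ \cite[Section 8.5]{HS}. Hence $X(I/(x))$ is the section of $X(I)$ by the hyperplane that $x$ defines.
\end{enumerate}
We also use the length formula for the Sally module \cite{Va}. If $R$ is Cohen--Macaulay and the parameter ideal $Q$ is a reduction of $I$, then
\[
\lambda(R/Q^nI)=e_0(I)\binom{n+d-1}{d}+\lambda(R/I)\binom{n+d-1}{d-1},
\]
because $\gr_Q(R)$ is a polynomial ring over $R/Q$. Subtracting $\lambda(R/I^{n+1})$ gives
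\begin{equation}\label{sally}
\lambda(I^{n+1}/Q^nI)=s(I)\,\frac{n^{d-1}}{(d-1)!}+o(n^{d-1}).
\end{equation}

\begin{lemma}\label{fiber}
Let $I$ be an $\m$-primary ideal of a Cohen--Macaulay local ring of dimension $d\geq1$ with residue field $k$. Then $X(I)$ is connected in codimension one over $\kb$, and $\Delta(X(I))\leq s(I)$.
\end{lemma}

\begin{proof}
By (b) we may assume that the residue field is $\kb$. Put $X=X(I)$; it has pure dimension $d$ by (a). The first assertion is well known, and we recall a proof. Suppose that $d\geq2$ and that $X$ is the union of two nonempty unions of components that meet in dimension at most $d-2$. Let $S$ be the quotient of $R$ by $d-2$ general elements of $I$. By (c), the closed fiber of the blowup $Y=\Proj S[It]$ is disconnected. The punctured spectrum $U$ of $S$ is the complement of a Cartier divisor in $Y$, and $S$ has depth two. Hence
\[
S\subseteq H^0(Y,\mathcal O_Y)\subseteq H^0(U,\mathcal O_U)=S .
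\]
This contradicts Zariski's connectedness theorem \cite[Corollary III.11.3]{Ha}.

For the second assertion, let $Q$ be a parameter ideal that is a reduction of $I$. Let $A=F(I)_{red}$, and let $P\subseteq A$ be the polynomial ring generated by the images of the $d$ generators of $Q$. We have $\dim A_1=\rk X$, and $A_{n+1}/P_nA_1$ is a quotient of $I^{n+1}/Q^nI$. Therefore
\[
\dim A_{n+1}\leq\dim P_{n+1}+(\rk X-d)\dim P_n+\lambda(I^{n+1}/Q^nI).
\]
Comparing leading terms and using \eqref{sally}, we find that $\deg X\leq1+\rk X-d+s(I)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $c=\lceil\log_q\frac{s(I)+1}{q-1}\rceil$. Since $s(I)\geq 0$, the fraction exceeds $1/q$, and so $c\geq0$. By Lemma~\ref{fiber}, $\Delta(X(I))\leq s(I)<(q-1)q^c$. Theorem~\ref{geometric} and Lemma~\ref{translate} give $\rho(I)\leq d+c$. If $q\geq s(I)+2$, then $c=0$.
\end{proof}

\begin{corollary}\label{HO}
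Let $R$ be a Cohen--Macaulay local ring of dimension $d\geq1$ with any residue field, and let $I$ be $\m$-primary. Then $s(I)=0$ if and only if $I^2=QI$ for some parameter ideal $Q\subseteq I$. Such a $Q$ exists in each of the following cases:
\begin{enumerate}[$(1)$]
\item $I=\m$ and $R$ has minimal multiplicity, that is, $e_0(\m)=\lambda(\m/\m^2)-d+1$;
\item $R$ is regular of dimension two and $I$ is integrally closed.
\end{enumerate}
\end{corollary}

\begin{proof}
If $I^2=QI$, then $s(I)=0$ by \eqref{sally}. Conversely, let $s(I)=0$. By Theorem~A, or by \cite{NR} if the residue field is infinite, some parameter ideal $Q$ is a reduction of $I$. The ring $R'=R[T]_{\m R[T]}$ is faithfully flat over $R$, it has infinite residue field, and $s(IR')=s(I)$. By the theorem of Huneke \cite{Hu} and Ooishi \cite{Oo}, the equality $s(IR')=0$ implies that $IR'$ has reduction number at most one with respect to every minimal reduction. Hence $I^2R'=QIR'$, and so $I^2=QI$.

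In cases (1) and (2) the hypotheses pass to $R'$; see \cite[Lemma 8.4.2]{HS}. There $IR'$ has reduction number at most one, by Sally \cite{Sa} in case (1) and by Lipman and Teissier \cite[Section 5]{LT} in case (2). Thus $s(I)=s(IR')=0$.
\end{proof}

We turn to arbitrary ideals. The next estimate is well known; see \cite{LR}.

\begin{lemma}\label{points}
A nonempty cone $Y$ of dimension at most $\ell$ has at most $(q^\ell-1)\deg Y$ nonzero $k$-points.
\end{lemma}

\begin{proof}
We use induction on $\ell$. We may assume that $Y$ is irreducible of dimension $\ell\geq1$ and spans $k^N$. The case $N=1$ is clear, so let $N\geq2$. Each hyperplane contains at most $(q^{\ell-1}-1)\deg Y$ of the points in question. Each point lies on a proportion $(q^{N-1}-1)/(q^N-1)$ of the hyperplanes. So the number of points is at most
\[
\frac{q^N-1}{q^{N-1}-1}\,(q^{\ell-1}-1)\deg Y,
\]
and this is at most $(q^\ell-1)\deg Y$ because $N\geq\ell$.
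\end{proof}

\begin{proof}[Proof of Theorem B]
Let $X=X(I)$ and $n=\rho(I)=\rho(X)$. Choose a linear map $\phi$ to $k^n$ whose kernel meets $X$ only at the origin. Then $\phi$ is finite on $X$, and $\phi(X)$ is a cone of dimension $\ell$ and degree at most $e$. If some nonzero $v\in k^n$ were not in $\phi(X)$, then composing $\phi$ with $k^n\to k^n/kv$ would show that $\rho(X)<n$. So $\phi(X)$ contains every $k$-point, and Lemma~\ref{points} gives
\begin{equation}\label{degree bound}
q^{\rho(I)}-1\leq e(q^\ell-1).
\end{equation}
This is the upper bound. Example~\ref{sharp B} shows that it is attained.
\end{proof}

Theorem~C is a consequence of the following explicit statement. Part (2) is a quantitative version of the idea, used in \cite[Theorem 3.8]{FO}, of restricting an ideal to many one-dimensional branches.

\begin{theorem}\label{growth}
Let $R$ be a Noetherian local ring of dimension $d\geq1$ with residue field $k$, and let $Q$ be a parameter ideal.
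\begin{enumerate}[$(1)$]
\item If $R$ is formally equidimensional, then every $\m$-primary ideal $I$ satisfies
\[
\rho(I)\leq d+\tfrac{d-1}{d}\log_q e_0(I)+\tfrac1d\log_q e_0(\m).
\]
\item If $d\geq2$, then for every integer $t\geq1$ there is an $\m$-primary ideal $I$ with $\rho(I)\geq(d-1)t$ and $e_0(I)\leq2d\,e_0(Q)\,q^{dt}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{degree bound}, $q^{\rho(I)}\leq q^d\deg X(I)$. So it suffices to show that
\[
(\deg X(I))^d\leq e_0(I)^{d-1}e_0(\m).
\]
By (a), $X(I)$ has pure dimension $d$, and by (b) we may assume that the residue field is $\kb$. Let $S$ be the one-dimensional quotient of $R$ by $d-1$ general elements of $I$. By (c) and Bertini's theorem, the closed fiber of the blowup of $IS$ has $\deg X(I)$ points. This blowup is the spectrum of a finite $S$-algebra $S'$. The map $S\to S'$ has kernel and cokernel of finite length, and every maximal ideal of $S'$ has height one. Hence the multiplicity of $S$ is at least $\deg X(I)$.

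By the theorem of Risler and Teissier \cite[Section 17.4]{HS}, the multiplicity of $S$ is the mixed multiplicity $e(I^{[d-1]},\m)$. The Minkowski inequality of Teissier and Rees--Sharp \cite[Section 17.7]{HS} states that $e(I^{[d-1]},\m)^d\leq e_0(I)^{d-1}e_0(\m)$. This proves (1).

(2) Write $Q=(x,y_1,\dots,y_{d-1})$, and let $U\subseteq R$ be a set of representatives for $k$. The set
\[
T=\{u_1x+\dots+u_tx^t: u_i\in U\}
\]
has $q^t$ elements. Two elements whose coefficients first differ at $x^i$ differ by a unit multiple of $x^i$. So for each $a\in T$, the product $\prod_{b\in T\setminus\{a\}}(a-b)$ is a unit multiple of $x^{m}$, where
\[
m=\sum_{i=1}^t i(q-1)q^{t-i}\leq2q^t.
\]
Put $M=(d-1)m$ and $n=(d-1)t$. Choose a bijection $\mathbf a\mapsto(v_1(\mathbf a),\dots,v_n(\mathbf a))$ from $T^{d-1}$ to $U^n$, and define
\[
f_j=\prod_{b\in T}(y_j-b),\qquad h_{\mathbf a}=\prod_{j=1}^{d-1}\ \prod_{b\in T\setminus\{a_j\}}(y_j-b),\qquad g_i=\sum_{\mathbf a}v_i(\mathbf a)h_{\mathbf a}.
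\]
Let $Q'=(x^{M+1},f_1,\dots,f_{d-1})$ and $I=Q'+(g_1,\dots,g_n)$. The multiplicity of a system of parameters is additive when one parameter is factored. Therefore
\[
e_0(I)\leq e_0(Q')=(M+1)\,q^{(d-1)t}e_0(Q)\leq2d\,e_0(Q)\,q^{dt}.
\]

Let $J\subseteq I$ be generated by $n-1$ elements. Modulo $Q'$, write them as $\sum_ic_{pi}g_i$ for $1\leq p\leq n-1$. These give $n-1$ linear equations in $n$ unknowns over $k$. So there is an $\mathbf a$ such that some $v_i(\mathbf a)$ is a unit and $\sum_ic_{pi}v_i(\mathbf a)\in\m$ for every $p$. Let $S$ be a one-dimensional quotient domain of $R/(y_1-a_1,\dots,y_{d-1}-a_{d-1})$. In $S$ we have $x\neq0$, $f_j=0$, and $h_{\mathbf a'}=0$ for $\mathbf a'\neq\mathbf a$. Moreover $h_{\mathbf a}$ is a unit multiple of $x^M$ there. Hence $IS=x^MS\neq0$ and $JS\subseteq\m IS$. By Nakayama's lemma $JS$ is not a reduction of $IS$, so $J$ is not a reduction of $I$. Thus $\rho(I)\geq n$.
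\end{proof}

Part (1) is the upper bound in Theorem~C. The lower bound is trivial for $d=1$. For $d\geq2$ it follows from part (2), with $t$ the largest integer such that $2d\,e_0(Q)q^{dt}\leq e$.

\section{Examples}

The first two examples show to what extent Theorems~A and~B are sharp. For $c\geq0$, let $\theta_c=1+q+\dots+q^c$.

\begin{example}\label{sharp A}
\emph{For all $d,c\geq1$ there is an $\m$-primary ideal $I$, in a $d$-dimensional Cohen--Macaulay local ring with residue field $k$, such that $s(I)=\theta_c-c-1$ and $\rho(I)=d+c$.}

Put $\theta=\theta_c$, and choose a nonzero vector on each of the $\theta$ lines through the origin of $k^{c+1}$. Evaluating linear forms at these vectors gives a subspace $V$ of dimension $c+1$ in the product ring $k^\theta$. Let
\[
S=k^\theta[[t]],\qquad R_0=k+tS,\qquad I_0=tV+t^2S .
\]
Then $R_0$ is a reduced one-dimensional local ring. Since $V$ generates the unit ideal of $k^\theta$, we have $I_0^n=t^nV^n+t^{n+1}S$ and $F(I_0)=\bigoplus_nV^n$. So $X(I_0)$ is the union of the $\theta$ lines. For large $n$ we have $V^n=k^\theta$, and hence $I_0^n=t^nS$. Therefore
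\[
e_0(I_0)=\theta,\qquad e_1(I_0)=\theta-1,\qquad\lambda(R_0/I_0)=\theta-c .
\]
Let $R=R_0[[y_1,\dots,y_{d-1}]]$ and $I=(I_0,y_1,\dots,y_{d-1})$. The ring $\gr_I(R)$ is a polynomial ring over $\gr_{I_0}(R_0)$. So $s(I)=\theta-c-1$, and $X(I)$ is a cone in $k^{c+d}$ containing every $k$-point. Thus $\rho(I)=d+c$.

Taking $c=1$ gives $s(I)=q-1$ and $\rho(I)=d+1$. So the condition $q\geq s(I)+2$ in Theorem~A cannot be weakened, and the cone $X(I)$ shows the same for Corollary~\ref{noether}. If $q\geq3$, then $\theta_c\leq(q-1)q^c$, so these ideals give equality in Theorem~A for every $c$.

Finally, fix $s$, and let $d+c$ be the bound that Theorem~A gives for ideals with $s(I)\leq s$. If $c\geq1$, then $s+1>(q-1)q^{c-1}$. The right-hand side is at least $\theta_{c-1}$ when $q\geq3$, and at least $\theta_{c-2}$ when $q=2$ and $c\geq2$. Since $\rho(I)\geq d$ always, the optimal bound is at least $d+c-1$ for $q\geq3$ and at least $d+c-2$ for $q=2$.
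\end{example}

\begin{example}\label{sharp B}
\emph{The bound in Theorem~B is attained for all $q$, $\ell$ and $e$.}

For $n\geq\ell$, the $k$-points of $k^n$ can be covered by $\lceil(q^n-1)/(q^\ell-1)\rceil$ subspaces of dimension $\ell$. This is due to Beutelspacher \cite{Be}, and we recall the construction. The case $n=\ell$ is trivial. If $n=\ell+b$ with $0<b<\ell$, map $k^n$ onto $K^2$, where $K$ is the field with $q^b$ elements. Then take the preimages of the $q^b+1$ one-dimensional $K$-subspaces. If $n\geq2\ell$, write $k^n=V\oplus K$, where $K$ is the field with $q^{n-\ell}$ elements and $V$ is a copy of an $\ell$-dimensional subspace of $K$. The graphs of the $q^{n-\ell}$ multiplication maps $V\to K$ cover the points outside $0\oplus K$. The remaining points are covered by induction.

Now let $n=\lfloor\log_q(1+e(q^\ell-1))\rfloor$. Then $n\geq\ell$, and the cover uses at most $e$ subspaces. Let $X$ be their union, and let $(R,\m)$ be the local ring of $X$ at the origin. Then $X(\m)=X$ has dimension $\ell$ and degree at most $e$. It contains every $k$-point of $k^n$, so $\rho(\m)=n$.
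\end{example}

The last example resolves the conflict between Corollary~\ref{HO}(2) and \cite[Example 4.8]{FO}.

\begin{example}\label{correction}
In $R=\mathbb F_2[x,y]_{(x,y)}$, let $I$ be the ideal generated by
\[
x^2y+xy^2,\qquad xy^5+xy^4+xy^3+x^3,\qquad y^8+xy^3+x^3+xy^2,\qquad x^3+xy^2 .
\]
This is the integrally closed ideal that is reported in \cite{FO}, on the basis of a machine computation, to have no two-generated reduction. The sum of the second and fourth generators is $xy^2(1+y+y^2+y^3)$, so $xy^2\in I$. It follows that
\[
I=(x^3,\ x^2y,\ xy^2,\ y^8).
\]
Let $Q=(x^3+y^8,\ xy^2)$. The elements $x^3$ and $y^8$ are roots of $T^2-(x^3+y^8)T+xy^4(xy^2)^2$, so they are integral over $Q$. So is $x^2y$, since $(x^2y)^2=x^3\cdot xy^2$. Hence $Q$ is a two-generated reduction of $I$. Theorems~A and~B of \cite{FO} do not depend on this example.
\end{example}

\begin{thebibliography}{99}

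\bibitem{AL} R. Aharoni and N. Linial, \emph{Minimal non-two-colorable hypergraphs and minimal unsatisfiable formulas}, J. Combin. Theory Ser. A \textbf{43} (1986), 196--204.

\bibitem{Be} A. Beutelspacher, \emph{On $t$-covers in finite projective spaces}, J. Geom. \textbf{12} (1979), 10--16.

\bibitem{BE} J. Bruce and D. Erman, \emph{A probabilistic approach to systems of parameters and Noether normalization}, Algebra Number Theory \textbf{13} (2019), 2081--2102.

\bibitem{CR} H. Crapo and G.-C. Rota, \emph{On the foundations of combinatorial theory: Combinatorial geometries}, M.I.T. Press, 1970.

\bibitem{FOV} H. Flenner, L. O'Carroll and W. Vogel, \emph{Joins and intersections}, Springer, 1999.

\bibitem{FO} L. Fouli and B. Olberding, \emph{Generators of reductions of ideals in a local Noetherian ring with finite residue field}, arXiv:1708.04770.

\bibitem{GVJZ} Z. Guo, B. L. Volk, A. Jalan and D. Zuckerman, \emph{Extractors for images of varieties}, arXiv:2211.14497.

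\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{HRR} W. Heinzer, L. J. Ratliff, Jr. and D. Rush, \emph{Reductions of ideals in local rings with finite residue fields}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1569--1574.

\bibitem{HeS} W. Heinzer and D. Shannon, \emph{Abhyankar's work on dicritical divisors}, arXiv:1707.06733.

\bibitem{Hu} C. Huneke, \emph{Hilbert functions and symbolic powers}, Michigan Math. J. \textbf{34} (1987), 293--318.

\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge Univ. Press, 2006.

\bibitem{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem{Ku} S. Kumashiro, \emph{Rossi's conjecture and the ubiquity of Sally modules}, arXiv:2612.34256.

\bibitem{LR} G. Lachaud and R. Rolland, \emph{On the number of points of algebraic sets over finite fields}, J. Pure Appl. Algebra \textbf{219} (2015), 5117--5136.

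\bibitem{LT} J. Lipman and B. Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c{c}on--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem{No} D. G. Northcott, \emph{A note on the coefficients of the abstract Hilbert function}, J. London Math. Soc. \textbf{35} (1960), 209--214.

\bibitem{NR} D. G. Northcott and D. Rees, \emph{Reductions of ideals in local rings}, Proc. Cambridge Philos. Soc. \textbf{50} (1954), 145--158.

\bibitem{Oo} A. Ooishi, \emph{$\Delta$-genera and sectional genera of commutative rings}, Hiroshima Math. J. \textbf{17} (1987), 361--372.

\bibitem{Ox} J. Oxley, \emph{Colouring, packing and the critical problem}, Quart. J. Math. \textbf{29} (1978), 11--22.

\bibitem{Ra} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. \textbf{13} (1942), 83--89.

\bibitem{RRS} T. Rodak, A. R\'o\.zycki and S. Spodzieja, \emph{On the effective reduction of an ideal}, arXiv:2106.11648.

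\bibitem{Ro} M. E. Rossi, \emph{A bound on the reduction number of a primary ideal}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1325--1332.

\bibitem{Sa} J. D. Sally, \emph{On the associated graded ring of a local Cohen--Macaulay ring}, J. Math. Kyoto Univ. \textbf{17} (1977), 19--21.

\bibitem{Va} W. V. Vasconcelos, \emph{Hilbert functions, analytic spread, and Koszul homology}, Contemp. Math. \textbf{159} (1994), 401--422.

\end{thebibliography}

\end{document}
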